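# A proof of Bruck's conjecture on Engel congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and $k$ a positive integer. We show that every group $\Gamma$ of exponent $p^k$ satisfies the Engel congruence $[x,{}_n\,y]\in\gamma_{n+2}(\Gamma)$ with
$$n=k(p^k-p^{k-1})+\frac{p^{k-1}-1}{p-1}.$$
This confirms a conjecture made by R. H. Bruck in 1963, and improves on the conjectured value when $p$ is odd and $k\ge2$. It follows that the least admissible $n$ is asymptotic to $k(p^k-p^{k-1})$ as $p^k\to\infty$.

## 1. Introduction

For elements $g,h$ of a group we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Longer brackets are left-normed, and
$$[g,{}_0\,h]=g,\qquad [g,{}_{n+1}\,h]=[[g,{}_n\,h],h].$$
The same notation is used for subgroups. The lower central series of $\Gamma$ is $\Gamma=\gamma_1(\Gamma)\ge\gamma_2(\Gamma)\ge\cdots$, and $\Gamma^m$ is the subgroup generated by all $m$th powers. We say that $\Gamma$ has *exponent* $q$ if $\Gamma^q=1$, and that it satisfies the *$n$th Engel congruence* if
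$$[x,{}_n\,y]\in\gamma_{n+2}(\Gamma)\quad\text{for all }x,y\in\Gamma.$$
The $n$th congruence clearly implies the $(n+1)$th.

Groups of prime exponent $p$ satisfy the $(p-1)$th Engel congruence. This classical fact links the restricted Burnside problem with Engel Lie rings. In 1951 I. N. Sanov [S] proved that groups of exponent $p^k$ satisfy the $(kp^k-1)$th Engel congruence, and another proof was given by G. Glauberman, E. F. Krause and R. R. Struik [GKS]. The best general bound known to us is due to N. D. Gupta and M. F. Newman [GN].

**Theorem 1.0.** *Let $p$ be a prime and $k\ge1$. Groups of exponent $p^k$ satisfy the $n$th Engel congruence for $n=kp^k-1-\sum_{i=0}^{k-1}p^i+k$.*

In 1963 Bruck proposed a smaller value.

**Conjecture** ([Br]). *Groups of exponent $p^k$ satisfy the $(kp^k-(k-1)p^{k-1}-1)$th Engel congruence.*

Gupta and Newman [GN] proved this for $k=2$. For exponent $8$ it follows from Krause's theorem [K] that such groups satisfy the 14th Engel congruence. The general case is recorded as open in [Ba]. Our main result settles it. Here and below $\phi$ denotes Euler's function.

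**Theorem 1.1.** *Let $p$ be a prime and $k\ge1$. Every group of exponent $p^k$ satisfies the $n$th Engel congruence for*
$$n=k\phi(p^k)+\frac{p^{k-1}-1}{p-1}.\tag{1.1}$$
*In particular, Bruck's conjecture is true.*

*Remark* 1.1. Bruck's value equals $k\phi(p^k)+p^{k-1}-1$. So (1.1) agrees with it when $p=2$ or $k=1$, and is smaller in all other cases. For exponent $27$, Theorem 1.0, the conjecture and Theorem 1.1 give $70$, $62$ and $58$ respectively.

We deduce Theorem 1.1 from a more precise statement. A commutator in $u$ and $y$, with any bracketing, is said to have *type* $(s,r)$ if $s$ of its entries are $u$ and $r$ of them are $y$. The elements $u$ and $y$ themselves have types $(1,0)$ and $(0,1)$.

**Theorem 1.2.** *Let $p$ be a prime, $k\ge2$ and $\mu=1+(p^{k-1}-1)/(p-1)$. Let $u$ and $y$ be elements of a group of exponent $p^k$. Then $[u,{}_{k\phi(p^k)}\,y]$ lies in the subgroup generated by the commutators in $u$ and $y$ whose types $(s,r)$ satisfy*
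$$s\ge1\quad\text{and}\quad (s-1)\mu+r>k\phi(p^k).\tag{1.2}$$

Let $e(q)$ be the least $n$ such that all groups of exponent $q$ satisfy the $n$th Engel congruence. The lower bound $e(p^k)\ge k\phi(p^k)$ is known from the work of S. Bachmuth, H. A. Heilbronn and H. Y. Mochizuki [BHM] on metabelian groups. Theorem 1.1 shows that this lower bound is asymptotically exact.

**Corollary 1.3.** *For every prime $p$ and every $k\ge1$ we have*
$$0\le e(p^k)-k\phi(p^k)\le\frac{p^{k-1}-1}{p-1}.$$
*Hence $e(p^k)\sim k\phi(p^k)$ as $p^k\to\infty$, and $e(p^2)$ is either $2p(p-1)$ or $2p(p-1)+1$.*

*Remark* 1.2. We do not determine $e(p^k)$ exactly. The bound (1.1) is not always attained, since it gives $15$ for exponent $8$.

The proof uses the element $a=y^{p^{k-1}}$, whose order divides $p$. On the normal closure of $[u,a]$, a $p$th power can be traded for $\phi(p^k)$ commutations with $y$. This lets us compare $[u,{}_{k\phi(p^k)}\,y]$ with the $p^{k-1}$th power of $[u,{}_{p-1}\,a]$, which is controlled by the relation $(au)^{p^k}=1$.

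The tools are classical. Besides P. Hall's collection formula, we use a filtration on which $p$th powers act as a shift, as in Lazard [L], and an absorption argument familiar from powerful $p$-groups [LM]. Substituting a long commutator for a variable, and separating degrees by substituting powers, are also standard devices.

Section 2 contains three general lemmas. In Section 3 we construct the filtration. Theorem 1.2 is proved in Section 4, and Theorem 1.1 and Corollary 1.3 are deduced in Section 5.

## 2. Some lemmas

In Sections 2–4 we fix a prime $p$ and an integer $k\ge2$, and put
$$q=p^k,\qquad Q=p^{k-1},\qquad \phi=\phi(q)=(p-1)Q,\qquad m=k\phi-Q.$$
The number $\mu$ of Theorem 1.2 satisfies
$$\mu\le Q\le(p-1)\mu.\tag{2.1}$$

We first state Hall's collection formula (cf. [H, Section 12.3]).

**Lemma 2.1.** *Let $g,h$ be elements of a finite $p$-group, and let $l\ge0$. Then*
$$(gh)^{p^l}=g^{p^l}h^{p^l}\prod_c c^{f_c},$$
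*where $c$ runs over the basic commutators of weight at least $2$ in $g,h$, in order of increasing weight. If $c$ has weight $d$, then*
$$\operatorname{ord}_p(f_c)\ge l-\lfloor\log_p d\rfloor.$$
*The commutators $c$ with only one entry $h$ are the $[h,{}_i\,g]$ with $i\ge1$, and for these $f_c=\binom{p^l}{i+1}$.*

**Lemma 2.2.** *Let $g,h$ be elements, and $M,N$ normal subgroups, of a finite $p$-group.*

(i) *If $H=\langle g,h\rangle$, then $(gh)^p\equiv g^ph^p\pmod{\gamma_2(H)^p\gamma_p(H)}$.*

(ii) *If $H=\langle g,[g,h]\rangle$, then $[g^p,h]\equiv[g,h]^p\pmod{\gamma_2(H)^p\gamma_p(H)}$.*

(iii) *We have $[N,M^p]\le[N,M]^p\,[N,{}_p\,M]$.*

*Proof.* Part (i) follows from Lemma 2.1 with $l=1$. Part (ii) follows from (i), since $[g^p,h]=g^{-p}(g[g,h])^p$. If $g\in M$ and $h\in N$, then the group $H$ in (ii) satisfies $\gamma_i(H)\le[N,{}_i\,M]$ for $i\ge2$. This gives (iii). ∎

The next lemma is in the spirit of the congruences of Fleck and Weisman [We].

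**Lemma 2.3.** *Let $b\ge(k-1)\phi/p$ be an integer. In the ring*
$$\mathbb Z[t]\big/\big(q,\ (1+t)^q-1,\ t^{b+Q+1}\big)$$
*we have $t^b((1+t)^Q-1)=t^{b+Q}$.*

*Proof.* Put $\psi=\phi/p$, and give the monomial $p^it^j$ the weight $i\psi+j$. If $0<l<Q$ and $v=\operatorname{ord}_p(l)$, then
$$\operatorname{ord}_p\binom Ql=k-1-v\ge1,\qquad \operatorname{ord}_p\binom ql=k-v,\qquad (k-1-v)\psi+l\ge Q.\tag{2.2}$$
The last inequality holds because $l\ge p^v$ and $Q-p^v=\sum_{i=v}^{k-2}(p-1)p^i$. By (2.2), it suffices to show that every monomial $p^it^j$ with $i\ge1$ and weight at least $b+Q$ vanishes.

Suppose not. Choose a nonzero such monomial of largest weight, and among these one with largest $i$. Since $i\le k-1$, we have $j\ge Q$. Multiply the relation $\sum_{l=1}^q\binom ql t^l=0$ by $p^{i-1}t^{j-Q}$. The term $l=Q$ becomes a unit multiple of $p^it^j$. All the other terms vanish:

- For $l<Q$, by (2.2) we get a multiple of a monomial with no smaller weight and a higher power of $p$.
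- For $Q<l<q$, we get a multiple of $p^it^{j+1}$.
- For $l=q$, we get $p^{i-1}t^{j+\phi}$, which has larger weight. It is zero by maximality if $i\ge2$, and because $j+\phi>b+Q$ if $i=1$.

Thus $p^it^j=0$, a contradiction. ∎

## 3. A filtration of the normal closure of $[u,y^Q]$

Let $G$ be the quotient of the free group of exponent $q$ on $u,y$ by the relations $c=1$, where $c$ runs over all commutators whose types satisfy (1.2). Then $G$ is nilpotent, and so it is a finite $p$-group.

Let $G(s,r)$ be the subgroup generated by the commutators with at least $s$ entries $u$ and at least $r$ entries $y$. These subgroups are normal, and
$$[G(s,r),G(s',r')]\le G(s+s',r+r').\tag{3.1}$$
Let $U=G(1,0)$, the normal closure of $u$. For $n\in\mathbb Z$, let $U_n$ be the product of the $G(s,r)$ with $s\ge1$ and $(s-1)\mu+r\ge n$. Then
$$[U_n,G]\le U_{n+1},\qquad [U_n,U]\le U_{n+\mu},\qquad U_{k\phi+1}=1.\tag{3.2}$$

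Set $a=y^Q$, so that $a^p=1$, and write $z_j=[u,{}_j\,a]$ for $j\ge0$. Let $A$ and $V$ be the normal closures in $G$ of $a$ and $z_1$ respectively. Define $V_n=V$ for $n\le0$, and
$$V_n=[V_{n-1},G]\,[V_{n-\mu},U]\,V_{n-\phi}^{\,p}\qquad\text{for }n\ge1.$$
By induction, the $V_n$ form a descending chain of normal subgroups. For all $n\in\mathbb Z$ we have
$$[V_n,G]\le V_{n+1},\qquad [V_n,U]\le V_{n+\mu},\qquad V_n^p\le V_{n+\phi}.\tag{3.3}$$
Also $V_{n+\phi}\le[V_n,G]V_n^p$ for $n\ge0$. Since $G$ is a finite $p$-group, it follows that $V_n=1$ for all large $n$.

**Lemma 3.1.** *For all $n,n'\in\mathbb Z$ we have*
$$[V_n,A]\le V_{n+Q}\qquad\text{and}\qquad [V_n,V_{n'}]\le V_{n+n'+Q+\mu}.$$

*Proof.* Put $A_0=G$ and $A_{j+1}=A_j^p$. Suppose that $j\le k-2$ and $[V_n,A_j]\le V_{n+p^j}$ for all $n$. Then Lemma 2.2(iii) gives
$$[V_n,A_{j+1}]\le V_{n+p^j+\phi}\,V_{n+p^{j+1}}=V_{n+p^{j+1}}.$$
As $A\le A_{k-1}$, the first inclusion follows by induction on $j$.

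Since $V\le[U,A]$, the three subgroups lemma now yields $[V_n,V]\le V_{n+Q+\mu}$. This proves the second inclusion for $n'\le0$.

For $n'\ge1$ we use induction on $n'$ and treat the three factors of $V_{n'}$ separately. For $[V_{n'-1},G]$ and $[V_{n'-\mu},U]$, the required inclusion follows from (3.3), the induction hypothesis and the three subgroups lemma. For the third factor, Lemma 2.2(iii) gives
$$[V_n,V_{n'-\phi}^{\,p}]\le W^p\,[W,{}_{p-1}\,V],\qquad\text{where } W=V_{n+n'-\phi+Q+\mu}.$$
Both factors on the right lie in $V_{n+n'+Q+\mu}$, because $(p-1)(Q+\mu)\ge\phi$. ∎

Suppose that $H$ is generated by one element of $V$ and one element of $V_n$. Then $\gamma_i(H)\le V_{n+(i-1)(Q+\mu)}$ for $i\ge2$, and hence by (2.1)
$$\gamma_2(H)^p\gamma_p(H)\le V_{n+\phi+Q}.\tag{3.4}$$

For $n\ge0$ put $M_n=V_n/V_{n+Q}$. This is an elementary abelian $p$-group on which $V$ acts trivially, and we write it additively. It is an $\mathbb F_p[t]$-module, where $1+t$ acts as conjugation by $y$. The action of $t$ is nilpotent.

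The maps $v\mapsto[v,y]$, $v\mapsto[v,a]$ and $v\mapsto v^p$ induce $\mathbb F_p[t]$-linear maps
$$\tau:M_n\to M_{n+1},\qquad \alpha:M_n\to M_{n+Q},\qquad \pi:M_n\to M_{n+\phi}.$$
For $\tau$ and $\alpha$ this follows from $[vv',g]=[v,g]^{v'}[v',g]$. For $\pi$ it follows from Lemma 2.2(i) and (3.4). Moreover $\pi\tau=\tau\pi$, by Lemma 2.2(ii) and (3.4). The natural map $M_{n+i}\to M_n$ sends $\tau^i\xi$ to $t^i\xi$ for every $\xi\in M_n$.

For $j\ge1$ we have $z_j\in V_{(j-1)Q}$. We write $\bar z_j$ for its class in $M_{(j-1)Q}$.

**Lemma 3.2.** *Let $j\ge1$ and $n=(j-1)Q$.*

(i) *We have $z_j^p\equiv z_{j+p-1}^{-1}\pmod{V_{n+\phi+\delta}}$, where $\delta=\min\{Q,n+\mu\}$. In particular, $\pi\bar z_j=-\bar z_{j+p-1}$ if $j\ge p-1$.*

(ii) *We have $\bar z_{j+1}=\varepsilon\,\tau^Q\bar z_j$ for some $\varepsilon\in1+t\,\mathbb F_p[t]$.*

*Proof.* (i) Put $h=z_j^{-1}=[a,z_{j-1}]\in V_n$. Then $ah$ is conjugate to $a$, so $(ah)^p=a^p=1$. We expand $(ah)^p$ by Lemma 2.1.

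By Lemma 3.1, a commutator of weight $d$ in $a,h$ with $s\ge1$ entries $h$ lies in
$$V_{n+(d-1)Q+(s-1)(n+\mu)}.$$
If $2\le d<p$, its exponent in the expansion is divisible by $p$, so the corresponding factor lies in $V_{n+\phi+Q}$. If $d>p$, or if $d=p$ and $s\ge2$, the commutator itself lies in $V_{n+\phi+\delta}$. Therefore
$$h^p\,[h,{}_{p-1}\,a]\in V_{n+\phi+\delta}.$$
The class of $[h,{}_{p-1}\,a]$ in $M_{n+\phi}$ is $-\alpha^{p-1}\bar z_j=-\bar z_{j+p-1}$. This proves the congruence.

If $j\ge p-1$ then $\delta=Q$, because $n\ge Q$ when $p$ is odd, and $\mu=Q$ when $p=2$.

(ii) Now put $h=[y,z_j]\in V_{n+1}$. Then
$$z_{j+1}^{-1}=[a,z_j]=y^{-Q}(yh)^Q,$$
and we again use Lemma 2.1. By Lemma 3.1, a commutator of weight $d$ in $y,h$ with at least two entries $h$ lies in $V_{n+d+Q}$. Either $d\ge Q$, or its exponent is divisible by $p$. In both cases the corresponding factor lies in $V_{n+2Q}$. Hence
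$$z_{j+1}^{-1}\equiv\prod_{i=1}^{Q}[h,{}_{i-1}\,y]^{\binom Qi}\pmod{V_{n+2Q}}.\tag{3.5}$$

The element $[h,{}_{i-1}\,y]$ lies in $V_{n+i}$ and has class $-\tau^i\bar z_j$ in $M_{n+i}$. For $i<Q$ we have $p\mid\binom Qi$, so the $i$th factor in (3.5) lies in $V_{n+i+\phi}$. If $p$ is odd then $\phi\ge2Q$, and we obtain $\bar z_{j+1}=\tau^Q\bar z_j$.

If $p=2$, then by part (i) the square of $[h,{}_{i-1}\,y]$ has class
$$-\pi\tau^i\bar z_j=-\tau^i\pi\bar z_j=\tau^i\bar z_{j+1}$$
in $M_{n+i+Q}$. Its class in $M_{n+Q}$ is therefore $t^i\bar z_{j+1}$, and (3.5) becomes
$$\Big(1+\sum_{0<i<Q}\tfrac12\tbinom Qi\,t^i\Big)\bar z_{j+1}=\tau^Q\bar z_j.$$
Since $t$ acts nilpotently, (ii) follows. ∎

Next we show that the $p$th powers in the definition of $V_n$ are redundant. This forces the filtration to end early.

**Lemma 3.3.** *We have $V_{k\phi}=1$.*

*Proof.* For $n\ge1$ put $C_n=[V_{n-1},G]\,[V_{n-\mu},U]\,V_{n+1}$. We show by induction on $n$ that $V_n=C_n$. For this we must check that $V_{n-\phi}^{\,p}\le C_n$.

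*Case* 1. $n<\phi$. Here $V_{n-\phi}^{\,p}=V_0^p\le V_\phi\le V_{n+1}$.

*Case* 2. $n=\phi$. The group $V_0$ is generated by $z_1$ and $V_1$. Since $\pi$ is additive, $V_0^p\le\langle z_1^p\rangle V_{\phi+1}$. By Lemma 3.2,
$$z_1^p\equiv z_p^{-1}\equiv[z_{p-1},{}_Q\,y]^{-1}\pmod{V_{\phi+1}},$$
and the last element lies in $[V_{\phi-1},G]$.

*Case* 3. $n>\phi$. By the induction hypothesis, $V_{n-\phi}$ is generated by $V_{n-\phi+1}$ together with the commutators $[v,g]$ for which
$$v\in V_{n-\phi-1},\ g\in G\qquad\text{or}\qquad v\in V_{n-\phi-\mu},\ g\in U.$$
Since $\pi$ is additive, it is enough to consider the $p$th powers of these generators. We have $V_{n-\phi+1}^{\,p}\le V_{n+1}$. By Lemma 2.2(ii) and (3.4),
$$[v,g]^p\equiv[v^p,g]\pmod{V_{n+1}},$$
and $[v^p,g]$ lies in $[V_{n-1},G]$ or in $[V_{n-\mu},U]$.

Thus $V_n=C_n$ for all $n\ge1$. We claim that $V_n\le U_{n+1}V_{n+1}$ for all $n$. For $n\le0$ this holds since $V\le U_1$. For $n\ge1$ it follows by induction from $V_n=C_n$, (3.2) and (3.3).

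As $U_{k\phi+1}=1$, we get $V_{k\phi}=V_{k\phi+1}=V_{k\phi+2}=\cdots=1$. ∎

**Lemma 3.4.** *The element $z_{p-1}^Q$ is the product of $[u,a,{}_m\,y]^{\pm1}$ and powers of the elements $[u,a,{}_i\,y]$ with $i>m$.*

*Proof.* Since $m+Q=k\phi$, Lemma 3.3 gives $M_m=V_m$. By Lemma 3.2, in this group we have
$$\pi^{k-1}\bar z_{p-1}=(-1)^{k-1}\bar z_{k(p-1)}=(-1)^{k-1}\varepsilon\,\tau^m\bar z_1$$
for some $\varepsilon\in1+t\,\mathbb F_p[t]$. The left-hand side is $z_{p-1}^Q$, and $t^i\tau^m\bar z_1$ is $[u,a,{}_{m+i}\,y]$. ∎

## 4. Proof of Theorem 1.2

We keep the notation of Section 3, and put
$$u_i=[u,{}_i\,y],\qquad Z=G(2,m+1).$$
By (3.2), the element $u_{k\phi}$ is central in $G$.

**Lemma 4.1.** *We have $z_{p-1}^Q\equiv u_{k\phi}^{\pm1}\pmod Z$.*

*Proof.* By Lemma 3.4 and the centrality of $u_{k\phi}$, it suffices to show that
$$[u,a,{}_m\,y]\equiv u_{k\phi}\pmod Z.\tag{4.1}$$

Since $a$ commutes with $y$, direct expansion gives
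$$[g,a,y]\,[g,y,a]^{-1}=[[g,a],[g,y]]\qquad\text{for all }g\in G.$$
Taking $g=u_i$ and using (3.1), we get $[u_i,a,y]\equiv[u_{i+1},a]\pmod{G(2,i+2)}$. If $g\equiv g'\pmod{G(2,r)}$, then $[g,y]\equiv[g',y]\pmod{G(2,r+1)}$. Hence the class of $[u_i,a,{}_{m-i}\,y]$ modulo $Z$ is the same for all $i=0,\ldots,m$. In particular,
$$[u,a,{}_m\,y]\equiv[u_r,a,{}_b\,y]\pmod Z,\qquad\text{where } r=\lceil m/2\rceil,\ b=\lfloor m/2\rfloor.$$

For $r\le i<j$ we have $[u_i,u_j]\in G(2,2r+1)\le Z$. So the image of $\langle u_r,u_{r+1},\ldots\rangle$ in $G/Z$ is abelian. It is a cyclic $\mathbb Z[t]$-module generated by the image of $u_r$, where $1+t$ acts as conjugation by $y$. This module is annihilated by $q$ and by $(1+t)^q-1$. It is also annihilated by $t^{b+Q+1}$, since $r+b+Q=k\phi$.

Now $m\ge(k-1)\phi$ and $\phi$ is even, so $b\ge(k-1)\phi/2\ge(k-1)\phi/p$. By Lemma 2.3, in this module
$$t^b\big((1+t)^Q-1\big)u_r=t^{b+Q}u_r.$$
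This says that $[u_r,a,{}_b\,y]\equiv u_{k\phi}\pmod Z$, which proves (4.1). ∎

Let $T$ be the subgroup of order $p-1$ in $(\mathbb Z/q\mathbb Z)^\times$, and let $\Delta=T\times T$. The inclusion (3.1) also holds in the free group of exponent $q$. Hence, for $(\lambda,\nu)\in\Delta$, the substitution $u\mapsto u^\lambda$, $y\mapsto y^\nu$ respects the defining relations of $G$. In this way $\Delta$ acts on $G$ and preserves each $G(s,r)$. A commutator $c$ of type $(s,r)$ is sent to
$$c^{\lambda^s\nu^r}\quad\text{modulo }G(s+1,r)\,G(s,r+1).\tag{4.2}$$

We say that an element $g$ of a $\Delta$-invariant section of $G$ has *character* $\lambda^s\nu^r$ if each $(\lambda,\nu)\in\Delta$ sends $g$ to $g^{\lambda^s\nu^r}$. Let $\chi$ be the character $(\lambda,\nu)\mapsto\lambda$. By (4.2) and (3.2), the element $u_{k\phi}$ has character $\chi$.

Since $|\Delta|$ is prime to $p$, an abelian $\Delta$-invariant section is the direct sum of its eigenspaces. In particular, if it is generated by elements with characters different from $\chi$, then it contains no nontrivial element of character $\chi$. (For $p=2$ the group $\Delta$ is trivial, and $\chi$ is its only character.)

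The subgroup $K=\langle u,a\rangle$ is $\Delta$-invariant. For $d\ge1$ put
$$l(d)=\max\{0,\ k-\lfloor\log_p d\rfloor\},\qquad E_d=\prod_{i\ge d}\gamma_i(K)^{p^{l(i)}}.$$

**Lemma 4.2.** (i) *Each $E_d/E_{d+1}$ is abelian.*

(ii) *We have $z_{p-1}^Q\in E_{p+1}$.*

(iii) *If $d>p$, then $E_d/E_{d+1}$ is generated by elements with characters different from $\chi$.*

*Proof.* (i) Let $g,h\in\gamma_d(K)$. A commutator of weight $i\ge2$ in $g,h$ lies in $\gamma_{id}(K)$, and
$$l(id)\le\max\{0,\ l(d)-\lfloor\log_p i\rfloor\}.$$
By Lemma 2.1, the map $g\mapsto g^{p^{l(d)}}$ is therefore a homomorphism from $\gamma_d(K)$ onto $E_d/E_{d+1}$. It kills $\gamma_{d+1}(K)$, so it induces a $\Delta$-equivariant surjection
$$\gamma_d(K)/\gamma_{d+1}(K)\longrightarrow E_d/E_{d+1}.\tag{4.3}$$
This proves (i). Note that a commutator with $s$ entries $u$ and $j=d-s$ entries $a$ has character $\lambda^s\nu^j$ in $\gamma_d(K)/\gamma_{d+1}(K)$.

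(ii) Expand $(au)^q=1$ by Lemma 2.1. The factors of weight less than $p$ are $q$th powers, and hence trivial. The factors of weight greater than $p$ lie in $E_{p+1}$. So the product of the factors of weight $p$ is trivial in $E_p/E_{p+1}$.

One of these factors is $z_{p-1}^{\binom qp}$, which has character $\lambda\nu^{p-1}=\chi$. Each of the others comes from a commutator with $s$ entries $u$, where $2\le s\le p-1$, and so has a character different from $\chi$. Projecting onto the $\chi$-eigenspace gives $z_{p-1}^{\binom qp}\in E_{p+1}$. As $\operatorname{ord}_p\binom qp=k-1$, part (ii) follows.

(iii) By (4.3), the group $E_d/E_{d+1}$ is generated by the images of the elements $c^{p^{l(d)}}$, where
$$c=[u,a,g_3,\ldots,g_d],\qquad g_3,\ldots,g_d\in\{u,a\}.$$
Suppose that $c$ has $s$ entries $u$ and $j$ entries $a$, and that $\lambda^s\nu^j=\chi$. We show that $c^{p^{l(d)}}=1$.

We have $s\equiv1$ and $j\equiv0\pmod{p-1}$. Thus $j\ge p-1$, and $w=(d-p)/(p-1)$ is a positive integer. By (3.3) and Lemma 3.1, $c$ lies in $V_{(s-1)\mu+(j-1)Q}$. By (2.1),
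$$(s-1)\mu+(j-1)Q\ \ge\ (p-2)Q+(d-p)\mu\ \ge\ \phi-Q+wQ.$$

Put $i=\lfloor\log_p d\rfloor-1\ge0$. We claim that $w\ge1+i(p-1)$. This is clear for $i=0$. For $i\ge1$ we have
$$w\ge\frac{p^{i+1}-p}{p-1}\ge ip\ge1+i(p-1).$$
Since $l(d)\ge k-1-i$, the element $c^{p^{l(d)}}$ lies in $V_n$ with
$$n=\phi-Q+\big(1+i(p-1)\big)Q+(k-1-i)\phi=k\phi.$$
So it is trivial by Lemma 3.3. ∎

*Proof of Theorem 1.2.* In a group of exponent $q$ generated by $u$ and $y$, the commutators whose types satisfy (1.2) generate a normal subgroup. So it suffices to prove that $u_{k\phi}=1$ in $G$.

By Lemmas 4.1 and 4.2(ii), we have $u_{k\phi}\in E_{p+1}Z$. Suppose that $u_{k\phi}\in E_dZ$ for some $d>p$. The group $E_dZ/E_{d+1}Z$ is a $\Delta$-equivariant quotient of $E_d/E_{d+1}$, so by Lemma 4.2(iii) it has no nontrivial element of character $\chi$. Hence $u_{k\phi}\in E_{d+1}Z$. Since $E_d=1$ for large $d$, we conclude that $u_{k\phi}\in Z$.

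Let $Z_d$ be the product of the $G(s,r)$ with $s\ge2$, $r\ge m+1$ and $s+r\ge d$. These subgroups descend from $Z$ to $1$. The factor $Z_d/Z_{d+1}$ is abelian, and it is generated by commutators of types $(s,r)$ with $s\ge2$, $r\ge m+1$ and $s+r=d$. By (4.2), such a commutator has character $\lambda^s\nu^r$ in this factor. If this character equals $\chi$, then $s\equiv1\pmod{p-1}$, and so $s\ge p$. In that case
$$(s-1)\mu+r\ \ge\ Q+m+1\ =\ k\phi+1,$$
and the commutator is trivial in $G$.

Thus no factor $Z_d/Z_{d+1}$ contains a nontrivial element of character $\chi$. Descending along the $Z_d$ as before, we obtain $u_{k\phi}=1$. ∎

## 5. Proofs of Theorem 1.1 and Corollary 1.3

*Proof of Theorem 1.1.* For $k=1$ this is the classical $(p-1)$th Engel congruence. Let $k\ge2$, so that the number in (1.1) is $n=k\phi(p^k)+\mu-1$.

Let $\Gamma$ have exponent $p^k$, let $x,y\in\Gamma$, and put $u=[x,{}_{\mu-1}\,y]\in\gamma_\mu(\Gamma)$. A commutator of type $(s,r)$ in $u,y$ lies in $\gamma_{s\mu+r}(\Gamma)$. If its type satisfies (1.2), then
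$$s\mu+r\ge k\phi(p^k)+\mu+1=n+2.$$
By Theorem 1.2,
$$[x,{}_n\,y]=[u,{}_{k\phi(p^k)}\,y]\in\gamma_{n+2}(\Gamma).$$
Finally $n\le k\phi(p^k)+p^{k-1}-1=kp^k-(k-1)p^{k-1}-1$, so Bruck's conjecture follows. ∎

*Proof of Corollary 1.3.* The upper bound is Theorem 1.1. For completeness we recall the standard example giving the lower bound.

Let $q=p^k$, let $\zeta$ be a primitive $q$th root of unity, and put
$$R=\mathbb Z[\zeta]/(q),\qquad \Gamma=R\rtimes\langle\zeta\rangle,$$
where $\zeta$ acts by multiplication. For every $j$ the sum $\sum_{i=0}^{q-1}\zeta^{ij}$ is $0$ or $q$, so $\Gamma$ has exponent $q$.

Take $x=1\in R$ and $y=\zeta$. Then $[x,{}_n\,y]=(\zeta-1)^n$, while $\gamma_{n+2}(\Gamma)=(\zeta-1)^{n+1}R$. In $\mathbb Z[\zeta]$ we have $(q)=(\zeta-1)^{k\phi(q)}$. Hence the $n$th Engel congruence fails in $\Gamma$ for every $n<k\phi(q)$.

Combining the two bounds, we get
$$1\le\frac{e(p^k)}{k\phi(p^k)}<1+\frac1{k(p-1)^2}.$$
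The right-hand side tends to $1$ as $p^k\to\infty$. For $k=2$ the upper and lower bounds for $e(p^k)$ differ by $1$, which gives the last assertion. ∎
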